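\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M^2}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\I}{\mathcal I}
\newcommand{\St}{\mathcal S}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[Umbilic Bifurcations]{Umbilic Bifurcations and Principal Cycles through the Hopf Differential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small {\sc Abstract.-} A simpler proof is given of the theorems of Guti\'errez, Sotomayor and Garcia on the codimension one bifurcations of umbilic points. The local patterns are read from the argument of one complex function, without the Lie--Cartan variety. Openness follows from compactness, relative stability from an involution in dimension one, and density from a local surgery on a stable immersion.}

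\section{Introduction}

Consider a smooth, closed, connected, oriented surface $\M$. Write $\I^r$ for the set of its $C^r$ immersions into $\R^3$, and $\I^{r,s}$ for this set with the $C^s$ topology. The principal curvatures of an immersion coincide at its {\it umbilic points}. Elsewhere the directions of maximal and minimal normal curvature integrate to two orthogonal foliations, $\F_+$ and $\F_-$. Together with the umbilics they form the {\it principal configuration}.

A closed leaf is a {\it principal cycle}. It is {\it hyperbolic} if its return map has derivative different from $1$. A {\it separatrix} is a half-leaf which tends to an umbilic and borders a hyperbolic sector there. A {\it connection} is a leaf both of whose ends are separatrices.

Darboux \cite{Da} found the three generic umbilics $D_1$, $D_2$, $D_3$. Guti\'errez and Sotomayor \cite{GS1,GS2} obtained a $C^2$-dense class of structurally stable principal configurations, in analogy with Peixoto's theorem \cite{Pe}. Guti\'errez, Sotomayor and Garcia \cite{GSG} took the next step. They described the two further umbilics, $D^1_2$ and $D^1_{2,3}$, met in generic one-parameter families, and the cycles born from their loops. Their main theorems state that the immersions whose only degeneracy is one such point form hypersurfaces which are open, dense and stable relative to the corresponding parts of the bifurcation set. See also \cite{GG} for positive quadratic differential forms, \cite{GaS} for codimension two, and the survey \cite{SG}.

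In \cite{GSG} the foliations are lifted to a variety in the projective tangent bundle. Over a $D^1_{2,3}$ point this variety has two conic singularities, which are analysed through fourth order expansions and invariant manifolds. The global proofs are given in outline. They adapt to the lifted field Sotomayor's bifurcation theory \cite{So}, the canonical regions of \cite{GS1} and the approximation procedure of \cite{GS2}.

The aim of this paper is to prove the same results, local and global, by more elementary means. Three observations replace that apparatus.

$1)$ Near a $D^1_{2,3}$ point, the imaginary part of the Hopf differential can be taken as a coordinate. The leaves then solve scalar differential equations with bounded slopes, and two derivatives of an angle govern the whole bifurcation.

$2)$ The conditions on cycles, connections and limit sets amount to a single one: every leaf has an end in a sink. This condition persists by compactness, and it reduces each foliation to an involution of a compact curve.

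$3)$ Either degenerate umbilic can be inserted into a stable immersion by changing a function of one variable. So the approximation procedure need not be reopened.

Several ingredients are borrowed. The complex function is Hopf's \cite{Ho}. For Darbouxian points, the count of directions in Subsection \ref{ss:T} is essentially that of Boscain, Sacchelli and Sigalotti \cite{BSS}. The horns of Subsection \ref{ss:F} are funnels in the sense of \cite{HW}, and the involution is a way of recording the canonical regions of \cite{Pe,GS1}. The bifurcation functions, the appeal to transversality and the idea of contraction along a loop come from \cite{GSG}.

We use Thom's transversality theorem \cite{GoG} and textbook facts on planar flows: Poincar\'e--Bendixson theory, the portraits of saddles, nodes and saddle-nodes, and the continuous dependence of their separatrices on the field. The density statement, and nothing else, also uses the Guti\'errez--Sotomayor theorem on Darbouxian immersions (Theorem \ref{th:gs} below). No result of \cite{GSG} is used.

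Section \ref{s:2} proves Propositions 1--4 and Theorem 1 of \cite{GSG}. Section \ref{s:3} proves their Propositions 5 and 6. The main theorems, their Theorems 3 and 4, are proved together in Section \ref{s:4}.

\section{Umbilic Points and their Local Bifurcations}\label{s:2}

\subsection{Preliminaries on the Hopf differential}

Throughout, $r\ge5$, and ``$\beta$ near $\alpha$'' refers to the $C^4$ topology. In a chart $z=u+iv$, let $(e_1,e_2)$ be the orthonormal frame obtained from $(\partial_u,\partial_v)$ by the Gram--Schmidt process. With $II$ the second fundamental form, put
$$Q=\tfrac12\big(II(e_1,e_1)-II(e_2,e_2)\big)+i\,II(e_1,e_2).$$
The normal curvature at angle $\theta$ from $e_1$ is the mean curvature plus $\re(Qe^{-2i\theta})$. So the umbilics are the zeros of $Q$, and the direction of $\F_+$ is
$$\theta=\tfrac12\arg Q .$$
Changing $Q$ to $-Q$ exchanges the foliations. The map $(\beta,z)\mapsto Q_\beta(z)$ is of class $C^{r-2}$ for $\beta\in\I^{r,r}$. The local arguments about leaves use only that the frame and $Q$ are of class $C^3$ and vary continuously in the $C^2$ topology.

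At an umbilic $p$, identify the tangent plane with $\mathbb C$ by the frame. Define the real linear map $A$ and the real cubic form $C$ by
$$A=DQ(p),\qquad C(z)=\im\big(A(z)\,\bar z^2\big).$$
A {\it root} of $C$ is a real line on which it vanishes.

\begin{definition}\label{df}
The umbilic $p$ is of type
\begin{itemize}
\item $D_1$, if $\det A>0$ and $C$ has only one root, which is simple;
\item $D_2$, if $\det A>0$ and $C$ has three distinct roots;
\item $D_3$, if $\det A<0$;
\item $D^1_2$, if $\det A\neq0$ and $C$ has a double root and a simple one;
\item $D^1_{2,3}$, if $\det A=0$, $C$ has three distinct roots, and $Q$ has a fold at $p$, that is, $D^2Q(p)(\xi,\xi)$ is not in the image of $A$ for $0\ne\xi\in\ker A$.
\end{itemize}
The first three types are called {\it Darbouxian}.
\end{definition}

If the surface is the graph of a Monge function $h$, with $dh(0)=0$, then
\begin{equation}\label{eq:Q}
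Q=\tfrac12(h_{uu}-h_{vv})+ih_{uv}+O(|dh|^2).
\end{equation}
Hence the quadratic and cubic terms of $h$ move $Q(0)$ and $DQ(0)$ freely. At an umbilic, with the $u$-axis along a root of $C$, the $3$-jet of $h$ is
\begin{equation}\label{eq:h}
\tfrac k2(u^2+v^2)+\tfrac a6u^3+\tfrac b2uv^2+\tfrac c6v^3,
\end{equation}
and
\begin{gather*}
A(z)=\tfrac12\big((a-b)u-cv\big)+ibv,\qquad \det A=\tfrac12b(a-b),\\
C=-v\big(bv^2-cuv+(a-2b)u^2\big).
\end{gather*}
Thus Definition \ref{df} restates the coordinate conditions of \cite{GSG}. Their condition $T$ is $\det A\ne0$. Their conditions for $D^1_{2,3}$ are $a=b\ne0$ and $\chi\neq0$, where $\chi$ is a nonzero multiple of the second derivative of $\re Q$ along the curve $\im Q=0$.

\subsection{Corners and fans}

A {\it corner} at an umbilic $p$ is a closed region homeomorphic to a square, with $p$ as a vertex, in which the two foliations become the horizontal and the vertical one. A {\it fan} is defined likewise, with one side of the square collapsed to $p$. It belongs to the foliation whose leaves tend to $p$, and its {\it base} is the side opposite $p$.

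\begin{lemma}\label{lm:sec}
Let $V$ be a closed disc around $p$ which contains no other umbilic and no entire leaf. Let $s,s'$ be disjoint half-leaves running from $\partial V$ to $p$ and bounding a closed sector $S$.
\begin{enumerate}
\item[a)] If $s,s'$ belong to one foliation, and no half-leaf of the other tends to $p$ in $S$, then $S$ is a fan near $p$.
\item[b)] If $s,s'$ belong to different foliations, and no other half-leaf tends to $p$ in $S$, then $S$ is a corner near $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
A half-leaf which stays in $V$ tends to $p$, since otherwise its limit set contains an entire leaf. Therefore arcs of leaves in $S$ which start on $\partial V$ and come arbitrarily close to $p$ accumulate on a half-leaf tending to $p$ in $S$. Also, as $S\setminus\{p\}$ is simply connected, no arc of a leaf in $S$ meets an arc of the other foliation in $S$ twice.

In case a), a leaf of the other foliation entering $S$ through $s$ near $p$ can therefore leave neither through $\partial V$ nor through $s$. It reaches $s'$ and cuts off a triangle.

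In case b), let $T$ be a short arc of the foliation of $s'$ issuing from $s$ into $S$. Follow toward $p$ a leaf crossing $T$ near $s$. It could reach $\partial V$ only by returning along $s$, which would make it cross $T$ again. So it reaches $s'$ and cuts off a quadrilateral.

In either region, the first paragraph forces each leaf to run from a side to the opposite side, or from the base to $p$. Two leaves of different foliations then meet exactly once, which gives the product coordinates.
\end{proof}

We record the separatrices at $p$ by the cyclic word of the signs of their foliations. In all cases below, Lemma \ref{lm:sec} will show that equal consecutive signs bound a fan and unequal ones a corner. A parabolic sector is then a fan. A hyperbolic sector consists of two corners, possibly with a fan of the other foliation between them. By their construction, these regions move continuously with the immersion whenever the separatrices do.

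\subsection{The Darbouxian points and the $D^1_2$ pattern}\label{ss:T}

Here and in the next subsection, the disc $V$ is allowed to move continuously with $\beta$.

\begin{proposition}\label{pr:T}
Let $p$ be a Darbouxian or $D^1_2$ umbilic of $\alpha$. There is a disc $V$ around $p$ such that the following holds for $\beta$ near $\alpha$.
\begin{enumerate}
\item[i)] $V$ contains exactly one umbilic of $\beta$ and no entire leaf. A Darbouxian type does not change. If $p$ is $D^1_2$, there is a $C^{r-3}$ function $\B$, with $d\B(\alpha)\ne0$, such that the type is $D_1$, $D^1_2$ or $D_2$ according as $\B(\beta)$ is positive, zero or negative.
\item[ii)] The word of separatrices is $(+-)$ for $D_1$, $(++--)$ for $D_2$ and $D^1_2$, and $(+-+-+-)$ for $D_3$. The separatrices move continuously as long as the type is unchanged. In a fan of $D^1_2$ all leaves have a common tangent at $p$, except for one side $\gamma$, called the exit separatrix of that fan.
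\item[iii)] Fix a compact transversal arc $\tau$ in the interior of a fan of $\alpha$, and follow the leaves of $\beta$ from $\tau$ toward $p$. If $p$ is $D_2$, or if $\B(\beta)\le0$, they end in the interior of a fan. If $\B(\beta)>0$, they reach any given transversal $\tau'$ across $\gamma$, and the transition $\tau\to\tau'$ tends in the $C^1$ sense to the constant $\gamma\cap\tau'$ as $\beta\to\alpha$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\det A\neq0$, the umbilic persists and $A$ is a $C^{r-3}$ function of $\beta$. Writing $A(z)=\lambda z+\mu\bar z$ shows that $A\mapsto C$ is a linear isomorphism onto the space of cubic forms. Take for $\B$ minus the discriminant of $C$. The discriminant is regular at a cubic with a double and a simple root, so $d\B(\alpha)\ne0$ by \eqref{eq:Q}.

Make an affine change of chart so that the umbilic is the origin and the frame there is the standard one. Put $z=\rho e^{i\varphi}$, and let $\psi$ be the angle from the radius to $\F_+$. The leaves are the orbits of
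\begin{equation}\label{eq:pol}
\dot\rho=\rho\cos\psi,\qquad \dot\varphi=\sin\psi .
\end{equation}
For $\F_-$, add $\pi/2$ to $\psi$. As $Q/\rho$ does not vanish, $\psi$ is $C^2$ up to $\rho=0$ and depends continuously on $\beta$ in the $C^1$ topology. On $\rho=0$ it equals $\psi_0=\frac12\arg A(e^{i\varphi})-\varphi$, and
$$\psi_0'=\frac{\det A}{2|A(e^{i\varphi})|^2}-1,\qquad C(e^{i\varphi})=|A(e^{i\varphi})|\sin2\psi_0 .$$

The equilibria of the two foliations are the points where $\psi_0$ meets the levels $\frac\pi2\mathbb Z$, and consecutive levels belong to different foliations. The eigenvalues are $\pm(1,\psi_0')$. So a downward crossing is a saddle, an upward crossing is a node, and a quadratic tangency is a saddle-node.

In half a turn there are at most three such points, counted with multiplicity. If $\det A<0$, then $\psi_0$ descends three levels in half a turn, and we get three saddles on successive levels. If $\det A>0$, it descends one level, and all the points lie on one level. They are a saddle ($D_1$), a node between two saddles ($D_2$), or a saddle and a saddle-node ($D^1_2$). The next half turn repeats this with the foliations exchanged.

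To see that $V$ contains no leaf, use the variable $\log\rho$ and first replace $\psi$ by $\psi_0$. Along an orbit, $\varphi$ is constant or runs between consecutive equilibria, one of which is a saddle. In both cases $\log\rho\to+\infty$ in one time direction. By compactness, $\log\rho$ gains $2$ within a bounded time, forward or backward. Hence for \eqref{eq:pol}, with $\rho$ small and $\beta$ near $\alpha$, it gains $1$ from every starting point. So every leaf leaves $V$, and i) is proved.

An orbit tending to $\rho=0$ cannot cross a saddle separatrix, so it converges to an equilibrium. The list above and Lemma \ref{lm:sec} now give ii), with $\gamma$ the saddle separatrix.

For $D_2$, item iii) is the persistence of the basin of a hyperbolic node. For $D^1_2$, orient time so that $\cos\psi_0=-1$ at the saddle-node $\varphi_0$. Let $x=\pm(\varphi-\varphi_0)$ be positive on the side of the fan. In a small box $B=\{|x|\le\varepsilon,\ 0\le\rho\le\varepsilon^3\}$, for $\beta$ near $\alpha$,
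$$\dot\rho\le-\rho/2,\qquad |\dot x+f_\beta(x)|\le K\rho,\qquad |f_\beta'|<1/4 ,$$
where $f_\alpha\ge0$ has a double zero at $0$, and $\dot x<0$ on the sides $x=\pm\varepsilon$.

If $\B\le0$, let $x_\beta$ be the largest zero of $f_\beta$. By these inequalities the wedge $x-x_\beta>4K\rho$ is forward invariant, and its orbits tend to its vertex. The orbits of $\alpha$ from $\tau$ are tangent to $\rho=0$ at the saddle-node, so they enter the wedge. Then so do those of $\beta$.

If $\B>0$, the orbits from $\tau$ cross $B$ in a time $t_1$, which tends to $\infty$ as $\beta\to\alpha$. They follow $\rho=0$ to the next saddle, where $\cos\psi_0=1$, stay near it for a time $t_2$, and leave along $\gamma$. The rest of the trip takes bounded time. Since $\log\rho$ must recover what it lost, $t_1\le2t_2+O(1)$.

The divergence of \eqref{eq:pol} for the area form $d\rho\,d\varphi/\rho$ is continuous and equals $\psi_0'\cos\psi_0$ on $\rho=0$. It is $0$ at the saddle-node and a negative number $-\kappa$ at that saddle. If the two neighborhoods are small, its integral over the trip is at most
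$$\kappa t_1/8-\kappa t_2/2+O(1)\le-\kappa t_1/8+O(1).$$
By Liouville's formula, the derivative of the transition tends to $0$.
\end{proof}

\subsection{The $D^1_{2,3}$ pattern}\label{ss:F}

\begin{proposition}\label{pr:F}
Let $p$ be a $D^1_{2,3}$ umbilic of $\alpha$. There are a disc $V$ around $p$ and a $C^{r-3}$ function $\B$, with $d\B(\alpha)\ne0$, such that the following holds for $\beta$ near $\alpha$.
\begin{enumerate}
\item[i)] $V$ contains no umbilic if $\B(\beta)>0$, one $D^1_{2,3}$ if $\B(\beta)=0$, and one $D_2$ and one $D_3$ if $\B(\beta)<0$. It contains no entire leaf, except when $\B(\beta)<0$. In that case it contains just one, a separatrix of the $D_3$ which ends in the interior of a fan of the $D_2$.
\item[ii)] For $\B(\beta)=0$, the word of separatrices is $(+-++-)$, up to exchange of the foliations, and the separatrices move continuously. The first one, $\gamma$, is called the exit separatrix of the fan.
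\item[iii)] Item iii) of Proposition \ref{pr:T} holds.
\end{enumerate}
\end{proposition}

Thus one foliation has one parabolic and two hyperbolic sectors, and the other has two hyperbolic sectors.

\begin{proof}
Take the $u$-axis along $\ker A$, so that $A(z)=wv$ and $C=v\im(w\bar z^2)$ for some $w\in\mathbb C$. The roots are distinct, so $\im w\ne0$. Hence $x=u$ and $y=-\im Q$ are coordinates for each $\beta$ near $\alpha$. Write
$$Q=P(x,y)-iy,\qquad g(x)=P(x,0).$$
For $\alpha$ we have $g(0)=g'(0)=0$, and the fold condition says $g''(0)\neq0$. After exchanging the foliations and reflecting $u$ if necessary, $g''>0$ and $\partial_x,\partial_y$ are positive multiples of $e_1,e_2$ at $p$. Let $V$ be a small square $|x|,|y|\le\varepsilon$, and put $\B=\min g$.

The minimum is nondegenerate, so $\B$ is $C^{r-3}$. Adding $\lambda u^2$ to the Monge function changes $g(0)$ by $\pm\lambda$, so $d\B(\alpha)\ne0$. The umbilics are the zeros of $g$ on $y=0$. At each of them $\det A$ has the sign of $-g'$, and $C$ has three distinct roots by continuity. This gives the types in i).

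Consider the region $H=\{|y|<|g(x)|\}$. It is a channel if $\B>0$, two horns if $\B=0$, and two horns with a lens between them if $\B<0$. Since $P=g+O(y)$, there is a constant $K$, independent of small $\varepsilon$, with the following properties.
\begin{itemize}
\item Outside $H$, $\arg Q$ stays away from $0$ and $\pi$. So both foliations have $1/K\le|dy/dx|\le K$. The slope has the sign of $-y$ for $\F_+$ and of $y$ for $\F_-$.
\item In $H\cap\{g>0\}$, $\arg Q$ stays away from $\pi$. So the leaves of $\F_+$ are graphs $y(x)$ and those of $\F_-$ are graphs $x(y)$, with derivatives bounded by $K$. In the lens the roles are exchanged.
\end{itemize}
Take $\varepsilon$ so small that $|g'|<1/(2K)$. Then outside $H$, the function $|y|-|g(x)|$ increases with $|y|$ along every leaf. Hence a leaf which meets the complement of $H$ leaves $V$ in the direction of increasing $|y|$. Moreover $\F_+$ crosses $\partial H$ inward as $x$ increases, and $\F_-$ crosses it inward as $x$ decreases.

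A leaf contained in $V$ therefore lies in $H$. It is a Lipschitz graph with both ends at umbilics, so it is a leaf of $\F_-$ in the lens. Followed to the left, all leaves of $\F_-$ in the lens run into its left vertex, the $D_2$ point. So they end in the interior of a fan. Followed to the right from a vertical section, those leaving through the top and through the bottom form two disjoint nonempty open sets. So some leaf reaches the $D_3$ point. It is unique, since only one root of $C$ there is nearly horizontal. This proves i).

The rest follows by differentiating $2\theta=\arg(P-iy)$:
\begin{equation}\label{eq:th}
2\theta_x=\frac{yP_x}{|Q|^2},\qquad 2\theta_y=\frac{yP_y-P}{|Q|^2}=-\frac{g}{|Q|^2}+O(1).
\end{equation}
The last step uses $P-yP_y=g+O(y^2)$ and $|Q|\ge|y|$. In $H\cap\{g>0\}$, write $\F_+$ as $dy/dx=F(x,y)$. The slope is a $C^1$ function of $(x,y,\theta)$ with positive $\theta$-derivative, and $|Q|=O(g)$ there. Hence, for some constant $K_1$,
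\begin{equation}\label{eq:F}
F_y\le K_1-\frac1{K_1\,g(x)} .
\end{equation}

Let $\B=0$, and put the umbilic at $x=0$. A half-leaf tending to it lies eventually outside $H$ or eventually inside $H$.

In the first case it lies in the cone $|x|\le K|y|$, which is disjoint from $H$. In this cone $P_x=O(y)$, so $\theta_x$ is bounded by \eqref{eq:th}. Thus each foliation is given there by an equation $dx/dy=G(x,y)$, with $|G|\le K$ and $G$ Lipschitz in $x$. By Picard iteration there is exactly one solution with $x(0)=0$ for each foliation and each sign of $y$. The two of $\F_+$ lie in $x<0$, and the two of $\F_-$ lie in $x>0$.

In the second case the half-leaf belongs to $\F_+$, because a graph $x(y)$ through the origin would lie in the cone. In the left horn all leaves of $\F_+$ tend to the origin. In the right horn, a limit of the solutions starting at $(1/n,0)$ gives a leaf $\gamma$ issuing from the origin. It is unique by Gronwall's inequality, since $F_y\le K_1$.

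These five curves depend continuously on $\beta$, by their uniqueness and the Arzel\`a--Ascoli theorem. Lemma \ref{lm:sec} gives ii).

Finally, the leaves of $\alpha$ from $\tau$ end in the left horn. So they cross some line $x=-x_0<0$ inside $H$, and so do those of $\beta$. If $\B\le0$, they run into the vertex of the left horn. If $\B>0$, they stay in the channel up to $x=x_0$. As $\beta\to\alpha$, any limit of these graphs passes through $p$ and so continues along $\gamma$. The derivative of the transition is $\exp\int F_y\,dx$. It tends to $0$ by \eqref{eq:F}, because $\int_{-x_0}^{x_0}dx/g\to\infty$.
\end{proof}

\subsection{Generic one-parameter families}

\begin{theorem}\label{th:gen}
Consider the smooth maps $\M\times\R\to\R^3$ which immerse each $\M\times\{\lambda\}$, with the Whitney topology. The following property defines an open and dense set. All umbilics are Darbouxian, $D^1_2$ or $D^1_{2,3}$; they form a regular curve in $\M\times\R$; and the critical points of its projection to $\R$ are nondegenerate and are precisely the $D^1_{2,3}$ points.
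\end{theorem}

\begin{proof}
If $\det A=0$, then $C=\ell(z)\im(w\bar z^2)$ for a linear form $\ell$, and the second factor is a product of two perpendicular linear forms. So the only cubics not covered by Definition \ref{df} are the multiples of $\ell^3$ and of $\ell^2\ell^\perp$. They form two closed cones of dimension $2$.

In the space of $3$-jets, let $Z_1$ be given by $Q=0$ and $\operatorname{rank}A=1$. Let $Z_2$ be given by $Q=0$ and $C$ in one of these cones. By \eqref{eq:Q}, $Z_1$ is a submanifold of codimension $3$, and $Z_2$ is a finite union of submanifolds of codimension at least $4$. Both $Z_2$ and $Z_1\cup Z_2$ are closed. By Thom's theorem, the families whose jets miss $Z_2$ and are transversal to $Z_1$ form an open and dense set.

This is the set in the statement. Where $\det A\ne0$, the umbilics form a graph over $\lambda$. At a point of $Z_1\setminus Z_2$, use the coordinates of Proposition \ref{pr:F}. The umbilics are given by $y=g(x,\lambda)=0$, and $g_x=0$ at the point. Transversality says that $(y,P,P_x)$ is a local diffeomorphism, that is, $g_\lambda g_{xx}\ne0$. This makes the point $D^1_{2,3}$ and the curve a parabola to second order. Conversely, along a curve as in the statement we have $g_{xx}\dot x^2+g_\lambda\ddot\lambda=0$ at the critical point, with $g_{xx}\dot x^2\neq0$. So $g_\lambda\ne0$.
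\end{proof}

\section{Global Consequences of the Local Patterns}\label{s:3}

\subsection{Cycles born from loops}

A $D^1_2$ or $D^1_{2,3}$ point has an {\it interior loop} if the other end of an exit separatrix $\gamma$ lies in the interior of its own fan.

\begin{proposition}\label{pr:loop}
Suppose that $\alpha$ has an interior loop, and let $\beta$ be near $\alpha$. If $\B(\beta)>0$, exactly one cycle of that foliation lies near the loop, and it is hyperbolic. If $\B(\beta)\le0$, there is none.
\end{proposition}

\begin{proof}
Take a short transversal $\tau$ across $\gamma$ inside the fan. A cycle near the loop is not contained in $V$, so it follows $\gamma$ and crosses $\tau$. Apply item iii) of Proposition \ref{pr:T} or \ref{pr:F} with $\tau'=\tau$. If $\B\le0$, all leaves from $\tau$ end at an umbilic. If $\B>0$, the return map sends $\tau$ into itself with small derivative. So it has a unique fixed point, which is hyperbolic and attracts all of $\tau$.
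\end{proof}

If both foliations have a loop at one $D^1_2$ point, the proposition applies to each.

\subsection{Sinks and absorbed ends}

The stability conditions of \cite{GS1} are these:
\begin{enumerate}
\item[a)] every umbilic is Darbouxian;
\item[b)] every principal cycle is hyperbolic;
\item[c)] there is no connection;
\item[d)] limit sets of leaves consist of umbilics, cycles and connections.
\end{enumerate}

A {\it sink} is a fan, or a thin closed annulus around a hyperbolic cycle with boundary transversal to its foliation. A leaf of that foliation which enters the interior of a sink stays there and tends to the vertex or to the cycle. An end of a leaf is {\it absorbed} if it lies eventually in the interior of a sink of its foliation. A hyperbolic cycle itself counts as absorbed.

\begin{lemma}\label{lm:abs}
Suppose that all umbilics are of the five types of Definition \ref{df}. Then b), c) and d) hold if and only if every leaf has an absorbed end. In that case every end is absorbed or is a separatrix.
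\end{lemma}

\begin{proof}
Assume b), c) and d). The limit set of an end is connected, so it is one umbilic or it contains a hyperbolic cycle. The end is therefore absorbed or a separatrix. By c), the two ends of a leaf are not both separatrices.

Conversely, suppose that every leaf has an absorbed end. Then b) and c) are clear. If an end does not tend to an umbilic, its limit set contains a leaf, and that leaf meets the interior of a sink. So the end visits this sink at arbitrarily late times and is absorbed. This gives d).
\end{proof}

\section{Relative Stability and Density}\label{s:4}

An immersion $\alpha$ is {\it $C^s$-structurally stable relative to} a set $\mathcal C$ if, for every $\beta\in\mathcal C$ which is $C^s$-close to $\alpha$, some homeomorphism of $\M$ carries the umbilics and each foliation of $\beta$ to those of $\alpha$. Let $\St^r$ be the set of immersions in $\I^r$ satisfying a)--d).

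\begin{theorem}[Guti\'errez--Sotomayor \cite{GS1,GS2}]\label{th:gs}
For $r\ge4$, the set $\St^r$ is open in $\I^{r,3}$ and dense in $\I^{r,2}$.
\end{theorem}

Let $\I^r_1(a_1)$ be the set of immersions having a non-Darbouxian umbilic with $\det A\ne0$. Let $\I^r_1(a_2)$ be the set of those having an umbilic with $\det A=0$. Let $\St_1^r(a_1)$, respectively $\St_1^r(a_2)$, consist of the immersions which satisfy b), c), d) and have exactly one non-Darbouxian umbilic, of type $D^1_2$, respectively $D^1_{2,3}$.

The main theorem follows. For the topology in item ii), see Section \ref{s:5}.

\begin{theorem}\label{th:main}
Let $r\ge5$ and $j=1,2$.
\begin{enumerate}
\item[i)] $\St^r_1(a_j)$ is a Banach submanifold of $\I^{r,r}$, of codimension one and class $C^{r-3}$.
\item[ii)] It is open in $\I^r\setminus\St^r$ for the $C^4$ topology. For the $C^2$ topology it is dense in $\I_1^r(a_j)$, and even in the set of all immersions having an umbilic.
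\item[iii)] Each of its elements is $C^4$-structurally stable relative to $\I^r\setminus\St^r$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of i) and of openness]
Let $\alpha\in\St^r_1(a_j)$, with degenerate umbilic $p$ and function $\B$. We claim that every leaf of every $\beta$ near $\alpha$ has an absorbed end.

Take a non-umbilic point and follow its $\alpha$-leaf into a sink. Follow also the $\beta$-leaves through nearby points. If the sink is an annulus, it is still a sink for $\beta$ and absorbs them. If it is a fan, they are absorbed by item iii) of Propositions \ref{pr:T} and \ref{pr:F}, unless the fan is at $p$ and $\B(\beta)>0$. In that case they leave along the exit separatrix $\gamma$, whose other end is absorbed for $\alpha$. If $\gamma$ ends in another sink, the previous cases apply. If it ends in the same fan, they tend to the hyperbolic cycle of Proposition \ref{pr:loop}.

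By compactness, one neighborhood of $\alpha$ serves for all leaves which meet the complement of the discs $V$. A leaf contained in one of these discs has an absorbed end by item i) of the same propositions. The claim is proved.

By Lemma \ref{lm:abs}, $\beta\in\St_1^r(a_j)$ if $\B(\beta)=0$, and $\beta\in\St^r$ otherwise. As $d\B(\alpha)\ne0$, both assertions follow.
\end{proof}

\begin{proof}[Proof of iii)]
We need only consider $\beta$ near $\alpha$ with $\B(\beta)=0$. We match the leaves of each foliation separately and then intersect them.

Fix a foliation. The finite cover just used shows that $\alpha$ has finitely many cycles, and that those of $\beta$ are their continuations. Choose disjoint sinks, one for each cycle and each parabolic sector, moving continuously with $\beta$. Let $\Sigma_\beta$ be the union of the boundaries of the annuli and the bases of the fans, oriented as boundaries. Mark the points of $\Sigma_\beta$ on leaves which have a separatrix as an end. They are finite in number and move continuously.

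By Lemma \ref{lm:abs}, the leaf through an unmarked point meets $\Sigma_\beta$ in exactly one other point. This defines an involution $\sigma_\beta$ of the unmarked set, without fixed points and continuous in $\beta$. It reverses orientation, since the leaf goes out of one sink and into another. So it preserves no component, and it pairs off the components in the same way as $\sigma_\alpha$.

On one component of each pair, choose an increasing homeomorphism $\eta$ onto the corresponding component for $\alpha$, tending to the identity as $\beta\to\alpha$. On the other component put $\eta=\sigma_\alpha\eta\sigma_\beta$. We obtain a homeomorphism $\eta:\Sigma_\beta\to\Sigma_\alpha$ which matches the marked points and satisfies
\begin{equation}\label{eq:eta}
\eta\,\sigma_\beta=\sigma_\alpha\,\eta .
\end{equation}
Being monotone, it tends uniformly to the identity.

Next define $\eta$ on a short transversal through any non-umbilic point. Slide along the leaves of $\beta$ to the interior of $\Sigma_\beta$, apply $\eta$, and slide back along the leaves of $\alpha$. When both directions are available, the results agree by \eqref{eq:eta}. At a point of a cycle, do this on a fundamental interval on each side, and extend it to a conjugacy of the return maps.

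These maps are increasing, tend uniformly to the identity and match the separatrices. For $\beta$ near $\alpha$ they commute with the holonomy along any given compact arc of a leaf. By \eqref{eq:eta} they also commute with the passage through each hyperbolic sector, since this passage, prolonged at both ends to $\Sigma_\beta$, is a branch of $\sigma_\beta$.

Do this for both foliations. Cover $\M$ by finitely many product boxes of the two foliations and by the corners and fans at the umbilics. In each piece, a point is determined by its two local leaves. Send it to the intersection of the two corresponding local leaves of $\alpha$, taken in a slightly larger piece. By the preceding paragraph, these definitions agree on overlaps and along separatrices once $\beta$ is near $\alpha$.

On each piece the resulting map is a product of two increasing homeomorphisms of intervals. At an umbilic it matches the corners and fans in cyclic order. It is therefore a local homeomorphism of $\M$, hence a covering. Being close to the identity, it has one sheet. It carries the configuration of $\beta$ to that of $\alpha$.
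\end{proof}

\begin{proof}[Proof of density]
Let $\alpha$ have an umbilic. Adding to the Monge function a term $\delta^3\omega(z/\delta)$, with $\omega$ of compact support, changes its cubic part at will and is $C^2$-small. So we may prescribe the sign of $\det A\ne0$, which is the degree of $Q$ on a small circle. This degree survives $C^2$-small perturbations. By Theorem \ref{th:gs}, we may thus assume that $\alpha\in\St^r$ and that it has an umbilic $p$ with $\det A$ of the prescribed sign.

Since $\St^r$ is $C^3$-open, we may also assume that near $p$ the Monge function is exactly the polynomial \eqref{eq:h}, with $c\ne0$ and with the $u$-axis along any chosen root of $C$. By reflections and a homothety, we may take $c>0$ and $b=1$ or $b=-1$, as we wish.

\smallskip
{\it The surgery.} Put $Z=X+iY=z/\delta$. Let $m(X)$ be a smooth function with $m(0)=0$, equal to $(a-b)X$ for large $|X|$. A uniformly small change of $m$ far from $0$ cancels the moments of orders $0$ and $1$ of $m-(a-b)X$ on each half-line. This difference is then $f''$, where $f$ is supported in some interval $(-R,R)$ and $f(0)=f'(0)=0$.

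Let $\zeta$ have compact support, with $|\zeta'|\le1$ and with $\zeta(Y)=1$ for $|Y|\le cR+2\max|f'|$. Define $\beta_\delta$ by the Monge function
$$h_\delta=h+\delta^3f(X)\zeta(Y).$$
Then $\beta_\delta=\alpha$ outside a disc of radius $O(\delta)$, and $\beta_\delta\to\alpha$ in the $C^2$ topology. By \eqref{eq:Q}, $Q(\delta Z)/\delta$ converges smoothly on compact sets, and where $\zeta=1$ its limit is
$$Q_0=\tfrac12\big(m(X)-cY\big)+ibY .$$
At the origin it has the same $1$-jet as $Q_0$ for every $\delta$.

For any Monge function, $\im Q$ is a positive multiple of $(1+h_u^2)h_{uv}-h_uh_vh_{uu}$. For $h_\delta$ we have $|h_{uv}-bv|\le|v|/2$, $h_v=O(v)$ and $h_u=O(z)$, uniformly in $\delta$. So, in a fixed small disc $V$, $\im Q$ has the sign of $bv$. Hence the umbilics in $V$ lie on the $u$-axis, and the rest of the axis consists of leaves. Along any other leaf $v$ is strictly monotone, so the leaf leaves $V$ as $|v|$ increases. The only leaves contained in $V$ are thus segments of the axis between umbilics.

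Every other leaf of $\beta_\delta$ meets the complement of the discs around the umbilics of $\alpha$. Cover this complement as in the proof of openness. An $\alpha$-half-leaf absorbed by a sink not at $p$ keeps away from $p$, as do its neighbors, so they are unchanged for small $\delta$. By Lemma \ref{lm:abs}, it remains to choose $m$ so that the segments of the axis, and the leaves coming from a compact arc inside a fan of $\alpha$ at $p$, are absorbed.

\smallskip
{\it The case $j=2$.} Take $\det A<0$ and $b=-1$, so that $a-b>0$. The point $p$ is $D_3$ and has no fan. Choose $m$ with a simple zero at $-1$, a nondegenerate minimum equal to $0$ at $0$, and no other zero. For small $\delta$, the umbilics in $V$ are a $D_3$ near $u=-\delta$ and a $D^1_{2,3}$ at the origin. The segment between them reaches the origin inside the left horn, so it is absorbed. Hence $\beta_\delta\in\St^r_1(a_2)$.

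\smallskip
{\it The case $j=1$.} Take $\det A>0$ and $b=1$, with the $u$-axis along a saddle direction. Since $\psi_0'(0)=1/(a-1)-1$, this means $a>2$. Choose $m=X\mu(X)$, with $\mu>0$ and $\mu(0)=1+c^2/4$. Then the origin is the only umbilic in $V$. Its cubic is $-v(v-cu/2)^2$, so it is $D^1_2$. If $p$ was $D_1$, there is nothing more to check.

If $p$ was $D_2$, then $a-1<1+c^2/4$, and we also require $\mu(X)<\mu(0)$ for $X\ne0$. The roots of $C$ for $\alpha$ have slopes $0<s_1<s_2$, with $s_1+s_2=c$. Their rays in $u>0$ all belong to $\F_+$, so the middle one is the node. Thus the leaves from a compact arc inside the fan of $\F_+$ reach the line $X=R$ near $Y=s_1R<cR/2$ when $\delta$ is small.

Consider the wedge $0<Y<cX/2$, $X\le R$. In it, the foliation $\F_+$ of $Q_0$ has positive slope. The lower edge is a leaf, and on the upper edge
$$\im(Q_0\bar Z^2)=X^2Y\big(\mu(0)-\mu(X)\big)>0,$$
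so the leaves are steeper than that edge. Followed to the left, all leaves in the wedge therefore stay in it and tend to the origin. So they end in the interior of a fan of $Q_0$. By Proposition \ref{pr:T} iii), applied to the rescaled frames and functions, the leaves of $\beta_\delta$ from our arc do the same. The fan of $\F_-$ is treated by changing $Z$ to $-Z$. Hence $\beta_\delta\in\St^r_1(a_1)$.
\end{proof}

\section{Concluding Remark}\label{s:5}

The openness statements of \cite{GSG} are written for the spaces $\I^{r,4}$ ($j=1$) and $\I^{r,5}$ ($j=2$), in agreement with the stability statements there. Theorem \ref{th:main} contains both. The words ``$C^3$-topology'' also appear beside these symbols, but they must be a misprint, since openness fails in that topology.

For $j=2$, a $C^3$-small term $\delta^4\omega(z/\delta)$ destroys the fold condition.

For $j=1$, take $\alpha\in\St^r_1(a_1)$ in which a separatrix $\ell$ of another umbilic ends in a fan of the $D^1_2$ point. The last surgery, applied to the $D_2$ point of Proposition \ref{pr:F}, gives such an $\alpha$. Choose a small cubic form which makes $\B$ positive, and cut it off outside $V$ and inside $|z|<\delta$. Add $t$ times the result to the Monge function, $0\le t\le1$. This change is $C^3$-small, uniformly in $\delta$, and keeps the germ at the umbilic.

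For all $t$, the leaf $\ell$ enters the box $B$ of Proposition \ref{pr:T}. For $t=0$ it stays in $B$ and ends in the interior of the fan. For $t=1$ and $\delta$ small it leaves $B$. Both properties are open in $t$, so for some $t$ the leaf $\ell$ is a connection.

\end{document}
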